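\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\J}[1]{\textup{\textbf{(J}$_{#1}$\textbf{)}}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack inequalities without time lag]{Parabolic Harnack inequalities without time lag for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Mimica proved the scale invariant Harnack inequality for harmonic functions of a class of subordinate Brownian motions containing the geometric stable processes. We show that, under fewer assumptions, it holds for caloric functions, with both sides evaluated at the same time. We determine all L\'evy processes in $\R^d$, $d\ge1$, with this property; no symmetry is assumed. For isotropic unimodal processes we also prove a parabolic Harnack inequality which needs no hypothesis, and characterize the inequality with the usual time lag. For solutions with arbitrary initial data we find the order of the best constant. If the subordinator has the Laplace exponent $\log(1+\lambda^{\beta/2})$, this constant is finite exactly after time $d/\beta$.
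\end{abstract}

\subjclass[2020]{Primary 60J45, Secondary 60G51, 35B45}
\keywords{Harnack inequality, caloric function, L\'evy process, subordinate Brownian motion, geometric stable process}
\maketitle

\section*{Introduction}

Let $X=(X_t,\P_x)$ be a non-constant L\'evy process in $\R^d$, $d\ge1$, with generator $\sL$, and let $\tau_U=\inf\{t\ge0\colon X_t\notin U\}$. We call a Borel function $u\colon\R\times\R^d\to[0,\infty)$ \emph{caloric} in an open set $D\subset\R^d$ if
\begin{equation}\label{mv}
u(t,x)=\E_x\,u(t-\tau_U,X_{\tau_U}),\qquad t\in\R,\ x\in U,
\end{equation}
for every bounded open $U$ with $\overline U\subset D$. This is the mean value form of the equation $\partial_tu=\sL u$ in $\R\times D$ (see Remark \ref{ancient}). Outside $D$ only non-negativity is required. A function $v$ on $\R^d$ is \emph{$\lambda$-harmonic} if $e^{\lambda t}v(x)$ is caloric. For $\lambda=0$ we get the non-negative harmonic functions.

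We study the \emph{Harnack inequality without time lag}
\begin{equation}\label{H0}
u(t,x)\le c\,u(t,y),\qquad t\in\R,\ x,y\in B_{r/2},
\end{equation}
where $u$ is caloric in the ball $B_r=B(0,r)$ and $c$ does not depend on $u$ and $r$. For functions independent of $t$ this is the scale invariant elliptic Harnack inequality, which compares the laws of the exit position from a ball. Inequality \eqref{H0} compares the joint laws of the exit time and the exit position:
\[
\P_x(\tau_{B_r}\in dt,\,X_{\tau_{B_r}}\in dz)\le c\,\P_y(\tau_{B_r}\in dt,\,X_{\tau_{B_r}}\in dz).
\]
It is strictly stronger than the elliptic inequality. For instance, the functions $e^{\xi\cdot x+t|\xi|^2}$ show that it fails for Brownian motion.

Our starting point is the main theorem of Kim and Mimica \cite{KM}. It gives the elliptic inequality for $r<1$ when $X$ is a subordinate Brownian motion whose subordinator, with Laplace exponent $\phi$, satisfies
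\begin{itemize}
\item[{\bf (A-1)}] the potential measure has a decreasing density;
\item[{\bf (A-2)}] the L\'evy measure is infinite and has a decreasing density;
\item[{\bf (A-3)}] $\phi'(\lambda x)\le\sigma x^{-\delta}\phi'(\lambda)$ for $x\ge1$, $\lambda\ge\lambda_0$, with some $\sigma,\delta,\lambda_0>0$;
\end{itemize}
and the L\'evy density $j$ of $X$ satisfies
\begin{equation}\label{shift}
j(r)\le c'j(r+1),\qquad r>1.
\end{equation}
Two of their examples are the following.

{\bf Example 1} (Geometric stable processes) $\phi(\lambda)=\log(1+\lambda^{\beta/2})$, $0<\beta\le2$.

{\bf Example 2} (Iterated geometric stable processes) $\phi$ is the composition of $n\ge2$ copies of the function from Example 1.

We prove that {\bf (A-3)} and \eqref{shift} alone imply \eqref{H0}, and we find all L\'evy processes for which \eqref{H0} holds. To state the result, write for any $r>0$
\[
\sL f(x)=\operatorname{tr}(Q\nabla^2f(x))+b_r\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x)1_{\{|z|<r\}}\big)\nu(dz)
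\]
and set
\begin{align*}
K(r)&=\frac1{r^2}\Big(\operatorname{tr}Q+\int_{B_r}|z|^2\nu(dz)\Big),& L(r)&=\nu(B_r^c),\\
k(r)&=K(r)+|b_r|/r,& h(r)&=k(r)+L(r).
\end{align*}
We consider the following condition, with a constant $C\ge1$:
\begin{itemize}
\item[\J{r}] $\nu$ has a density $j$ such that
\begin{align}
j(z)&\le C\,j(z')&&\text{if }|z|,|z'|\ge r\text{ and }|z-z'|\le r,\label{J1}\\
k(r)&\le C\,r^dj(z)&&\text{if }|z|=r.\label{J2}
\end{align}
\end{itemize}

\begin{Thm}[Harnack inequality without time lag]\label{main}
Let $X$ be any non-constant L\'evy process in $\R^d$ and let $R\in(0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(a)] There is $c$ such that \eqref{H0} holds for all $r<R$ and all $u$ caloric in $B_r$.
\item[(b)] There is $c$ such that $v(x)\le c\,v(y)$, $x,y\in B_{r/2}$, for all $r<R$, all $\lambda\in\R$ and all $v$ which are $\lambda$-harmonic in $B_r$.
\item[(c)] There is $C$ such that \J{r} holds for all $r<R$.
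\end{itemize}
In this case there is $c=c(d,C)$ such that, for $r<R$ and $u$ caloric in $B_r$,
\begin{equation}\label{Hs}
u(t,x)\le c\,e^{s(L(r)+ck(r))}\,u(t+s,y),\qquad t\in\R,\ x,y\in B_{r/2},
\end{equation}
for every $s\ge0$.
\end{Thm}

Thus two of the assumptions of \cite{KM} can be dropped, and the remaining two are the right ones for the stronger conclusion.

\begin{Cor}\label{sbm}
Every subordinate Brownian motion in $\R^d$, $d\ge1$, satisfying {\bf (A-3)} and \eqref{shift} has properties \textup{(a)} and \textup{(b)} with $R=1$. If $d\ge3$ and the L\'evy measure of the subordinator has a decreasing density, then {\bf (A-3)} and \eqref{shift} are also necessary.
\end{Cor}

Next we describe what happens when \J{r} fails. The process $X$ is \emph{isotropic unimodal} (briefly, unimodal) if $Q$ is scalar, $b_r=0$ and $\nu$ has a radial decreasing density $j(z)=j(|z|)$. Then $k=K$. All subordinate Brownian motions are unimodal, and for them $h(r)\asymp\phi(r^{-2})$.

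\begin{Thm}\label{lag}
Let $X$ be unimodal.
\begin{itemize}
\item[(i)] For every $a>0$, inequality \eqref{Hs} holds for all $r>0$ and $s\ge a/K(r)$, with $c$ depending only on $d$ and $a$. If \J{r} holds for one value of $r$, then \eqref{Hs} holds for this $r$ and all $s\ge0$, with $c=c(d,C)$.
\item[(ii)] Let $R\in(0,\infty]$. There is $c$ such that
\begin{equation}\label{PH}
u(t,x)\le c\,u(t+s,y),\qquad t\in\R,\ \tfrac1{h(r)}\le s\le\tfrac2{h(r)},\ x,y\in B_{r/2},
\end{equation}
for all $r<R$ and all $u$ caloric in $B_r$, if and only if there are $\delta>0$ and $C$ such that \J{r} holds for all $r<R$ with $K(r)\le\delta L(r)$.
\end{itemize}
\end{Thm}

Caloric functions have an infinite past. This cannot be dispensed with in general, because in Examples 1 and 2 the transition density is unbounded for small times. Our last result measures how much of the past is needed. Let $H(r,t)\in[1,\infty]$ be the best constant in $u(t,x)\le H(r,t)u(t,y)$, $x,y\in B_{r/2}$, over all $u\ge0$ on $[0,\infty)\times\R^d$ which satisfy \eqref{mv} for $t\ge0$ and $\overline U\subset B_r$, with $\tau_U$ replaced by $\tau_U\wedge t$. The initial value $u(0,\cdot)$ is arbitrary. Put $\psi_r(\xi)=\xi\cdot Q\xi+\int_{B_r}(1-\cos\xi\cdot z)\,\nu(dz)$.

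\begin{Thm}\label{initial}
Let $X$ be unimodal and assume \J{r}. For $0<t\le T/K(r)$,
\[
H(r,t)\asymp\frac1{t\,j(r)}\int_{\R^d}e^{-t\psi_r(\xi)}\,d\xi,
\]
with constants depending only on $d$, $C$ and $T$. For a subordinate Brownian motion, $\psi_r(\xi)$ may be replaced by $\phi(|\xi|^2+r^{-2})-\phi(r^{-2})$.
\end{Thm}

In Example 1 this gives, uniformly in $r<1$,
\begin{equation}\label{geo}
H(r,t)=\infty\ \text{ for }t\le d/\beta,\qquad H(r,t)\asymp1+\frac1{t-d/\beta}\ \text{ for }t>d/\beta.
\end{equation}
In Example 2 we get $H(r,t)=\infty$ for all $t$, although \eqref{H0} holds. Theorem \ref{main} also applies to processes without symmetry.

{\bf Example 3} Let $Q=0$ and let $j$ be any measurable function such that $j(z)\asymp|z|^{-d-\alpha}e^{-|z|}$, where $\alpha<2$ is real. Then \eqref{H0} holds for $r<1$ if and only if $|b_r|\le c\,r^{1-\alpha}$ for $r<1$.

The proof rests on the estimate $u(t,0)\asymp\int u(t,z)\eta(z)\,dz$ for a fixed bump function $\eta$. We show that this average decays in time no faster than an explicit exponential. With that exponential as a weight, the paths which leave a small ball by small jumps only still have small mass. This controls the whole past of $u$, and no bound on the transition density is needed.

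We now compare our results with earlier work. After \cite{KM}, the elliptic inequality was proved for unimodal processes by Grzywny \cite{G} under a lower scaling condition, which implies $K\asymp h$. Grzywny and Kwa\'snicki \cite{GK} proved it, together with the boundary Harnack inequality, under conditions which amount to \J{r} for small $r$. Theorem \ref{lag} strengthens the interior inequality in both cases. Malmquist and Murugan \cite{MM} showed that the elliptic inequality fails for some subordinate Brownian motions. Malmquist \cite{M} proved it for doubling $j$ if at each scale either $K\ge cL$ or $K\le c\,(r^dj)^\varepsilon L^{1-\varepsilon}$. By Theorem \ref{lag}(ii), the parabolic inequality requires $\varepsilon=1$. For anisotropic symmetric stable processes the elliptic inequality was characterized in \cite{BS}.

The parabolic inequality with time lag, in finite cylinders and under polynomial scaling, is characterized for symmetric jump processes in \cite{CKW}. Inequalities without time lag are known for stable-like operators and solutions of the equation in the whole space \cite{BSV,LW}. For the isotropic stable process, \eqref{H0} can be deduced from the Dirichlet heat kernel estimates of \cite{CKS}. Dirichlet heat kernels of unimodal processes with few small jumps were studied in \cite{CKK}.

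Section \ref{s1} collects basic facts, and Section \ref{s2} expresses our conditions through $\phi$. The bump function and suitable stopping times are constructed in Section \ref{s3}. We prove the Harnack inequalities in Section \ref{s4} and the converse statements in Section \ref{s5}. Section \ref{s6} deals with initial data.

{\bf Notation.} We write $f\lesssim g$ if $f\le cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Unless stated otherwise, constants depend only on $d$ and on the constants in the current hypotheses. We put $A(a,b)=\{a\le|z|<b\}$, $\hat z=z/|z|$, $\P=\P_0$ and $\tau_r=\tau_{B_r}$. The exit time of another process $Y$ from $B_r$ is $\tau^Y_r$. Monotonicity is meant in the weak sense.

\section{Preliminaries}\label{s1}

Let $X^r$ be the process $X$ with all jumps of size at least $r$ removed. The time $\zeta_r$ of the first such jump is exponential with parameter $L(r)$ and independent of $X^r$, and $X=X^r$ before $\zeta_r$. The function $h$ of the process $X^r$ equals $h(s)-L(r)$ for $s\le r$ and is at most $(r/s)k(r)$ for $s\ge r$. Since $b_r-b_s=\int_{A(s,r)}z\,\nu(dz)$, the definitions give
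\begin{equation}\label{doubling}
\tfrac12k(r)\le k(s)+\nu(A(s,r))=h(s)-L(r)\le2(r/s)^2k(r),\qquad s\le r.
\end{equation}
We use Pruitt's estimates \cite{P} (see also \cite{KS}). For every L\'evy process, with $c=c(d)$,
\begin{equation}\label{pruitt}
\P(\tau_r\le t)\le c\,t\,h(r),\qquad \E\tau_r\asymp1/h(r),\qquad\P(\tau_r>t)\le2e^{-th(r)/c}.
\end{equation}
The last bound follows from the second by the Markov property. The first implies
\begin{equation}\label{laplace}
\E e^{-\alpha\tau_r}\le c\,h(r)/\alpha,\qquad\alpha>0.
\end{equation}
If $f(s,z)\ge0$ vanishes for $z$ near $\overline U$, the Ikeda--Watanabe formula \cite{IW} reads
\begin{equation}\label{iw}
\E_xf(\tau_U,X_{\tau_U})=\E_x\int_0^{\tau_U}\!\!\int f(s,X_s+w)\,\nu(dw)\,ds.
\end{equation}
By the strong Markov property, \eqref{mv} remains true for any stopping time $T\le\tau_U$ in place of $\tau_U$, also when $T$ uses independent randomness. For the same reason every finite function of the form $\E_xf(t-\tau_D,X_{\tau_D})$, with $f\ge0$ and $D$ bounded, is caloric in $D$.

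Let $X$ be unimodal. Then so is $X^r$, and
\begin{equation}\label{uni}
r^dj(r)\lesssim K(r)\le(r/s)^dK(s),\qquad s\le r.
\end{equation}
Call a measure unimodal if it is the sum of a possible atom at $0$ and a measure with a radial decreasing density. The law of $X_t$ is unimodal \cite{W}. So is $\P(X_t\in\cdot\,;\tau_r>t)$. This follows by discretizing time, because unimodality is preserved by convolutions, restrictions to centered balls and weak limits.

\begin{Lem}\label{basic}
\textup{(i)} If \J{s} holds for all $s\le r$, then $k(r)>0$ and there is $\varepsilon=\varepsilon(d,C)>0$ such that for $|z|=s\le r$
\[
k(s)\asymp K(s)\asymp s^dj(z)\asymp\nu(A(s,2s)),\qquad s^2K(s)\lesssim(s/r)^\varepsilon r^2K(r).
\]
\textup{(ii)} If $X$ is unimodal and \J{r} holds, then \J{s} holds for every $s>0$, with a constant depending on $d$, $C$ and $s/r$.
\end{Lem}

\begin{proof}
(i) By \J{s/2} we have $j\gtrsim j(z)$ on $B(3z/4,s/4)$. Hence
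\[
s^dj(z)\lesssim K(s)\le k(s)\lesssim s^dj(z),
\]
and \eqref{J1} gives the comparison with $\nu(A(s,2s))$. The second claim follows by iterating
\[
(2s)^2K(2s)\ge s^2K(s)+s^2\nu(A(s,2s))\ge(1+c)s^2K(s).
\]
If $k(r)=0$, then $j$ vanishes on $\partial B_r$, hence on $B_r^c$, and $X$ is constant.

(ii) For $s>r$ iterate \eqref{J1} and use \eqref{uni}. For $s<r$ it suffices to note that $j(s)\lesssim s^{-d}K(s)\lesssim r^{-d}K(r)\lesssim j(2r)\le j(s)$.
\end{proof}

\section{Subordinators and L\'evy density}\label{s2}

In this section $X$ is a subordinate Brownian motion. Thus
\[
\phi(\lambda)=\gamma\lambda+\int_0^\infty(1-e^{-\lambda t})\mu(dt),\qquad Q=\gamma I,\qquad j(z)=\int_0^\infty g_t(z)\,\mu(dt),
\]
where $g_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. By Fubini's theorem,
\begin{equation}\label{Kphi}
K(r)\asymp\gamma\lambda+\int_0^\infty\min\{\lambda t,(\lambda t)^{-d/2}\}\,\mu(dt),\qquad\lambda=r^{-2}.
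\end{equation}

\begin{Prop}\label{A3}
If {\bf (A-3)} and \eqref{shift} hold, then there is $C$, depending on $d$ and $\phi$, such that \J{r} holds for all $r<1$. The converse is true if $d\ge3$ and $\mu$ has a decreasing density.
\end{Prop}

\begin{proof}
Choose $M\ge1$ with $\sigma M^{-\delta}\le1/4$ and let $\lambda=r^{-2}\ge\lambda_0$. Then
\[
\gamma+\int_{\{\lambda t\le1/(2M)\}}t\,\mu(dt)\le2\phi'(M\lambda)\le\tfrac12\phi'(\lambda).
\]
Therefore
\[
\lambda\phi'(\lambda)\le2\int_{\{\lambda t>1/(2M)\}}\lambda t\,e^{-\lambda t}\mu(dt)\lesssim r^dj(r).
\]
By \eqref{Kphi}, $K(r)\lesssim\lambda\phi'(\lambda)+r^dj(r)\lesssim r^dj(r)$. Since $j$ is positive and continuous, this extends to all $r\le4$. Now \eqref{uni} gives $j(r/2)\lesssim r^{-d}K(r)\lesssim j(r)$ for $r\le4$. Together with \eqref{shift} this yields \eqref{J1}.

Conversely, \eqref{J1} implies \eqref{shift}. If $d\ge3$ and $\mu(t)$ is a decreasing density, then
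\[
\int_{1/\lambda}^\infty(\lambda t)^{-d/2}\mu(t)\,dt\lesssim\lambda^{-1}\mu(\lambda^{-1})\lesssim\int_0^{1/\lambda}\lambda t\,\mu(t)\,dt .
\]
Hence $r^2K(r)\asymp\phi'(r^{-2})$ by \eqref{Kphi}, and {\bf (A-3)} follows from Lemma \ref{basic}(i).
\end{proof}

\begin{Prop}\label{psi}
For all $r>0$ and $\xi\in\R^d$,
\[
|\psi_r(\xi)-\phi(|\xi|^2+r^{-2})+\phi(r^{-2})|\le c(d)K(r).
\]
\end{Prop}

\begin{proof}
With $\lambda=r^{-2}$, the expression inside the absolute value equals
\[
\int_0^\infty\!\!\int(1-\cos\xi\cdot z)\big(1_{B_r}(z)-e^{-\lambda t}\big)g_t(z)\,dz\,\mu(dt).
\]
Since $\int|1_{B_r}(z)-e^{-\lambda t}|\,g_t(z)\,dz\lesssim\min\{\lambda t,(\lambda t)^{-d/2}\}$, we conclude by \eqref{Kphi}.
\end{proof}

\section{Exit time estimates}\label{s3}

In this section and the next we fix $r>0$ and assume one of the following:
\begin{itemize}
\item[{\bf (I)}] \J{s} holds for all $s\le r$, and constants depend on $d$ and $C$;
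\item[{\bf (II)}] $X$ is unimodal, and constants depend only on $d$.
\end{itemize}
Replacing $X_t$ by $r^{-1}X_{t/k(r)}$, we normalize so that $r=1$ and $k(1)=1$. Let $\sL^*$ be the generator of $-X$, and define
\[
\eta(z)=\Big(1-\frac{|z|^2}{100}\Big)_+^4,\qquad
W(z)=\begin{cases}1,&|z|<4,\\ j(z-2\hat z),&|z|\ge4.\end{cases}
\]
By Lemma \ref{basic}(i) or \eqref{uni}, $j(w)\lesssim|w|^{-d-2}$ for $|w|\le1$. Using \eqref{J1} or monotonicity, we get
\begin{equation}\label{jW}
j(z-y)\lesssim a^{-d-2}\,W(z)\qquad\text{if }|y|\le2,\ |z-y|\ge a,\ 0<a\le1.
\end{equation}
In case {\bf (II)} we use \eqref{pruitt} to fix $c_0=c_0(d)\in(0,1)$ such that
\begin{equation}\label{c0}
\P(\tau^Y_{3\sigma}>s)\le2e^{-4c_0K(\sigma)s}\qquad\text{for }Y=X^\sigma,\ \sigma>0.
\end{equation}

\begin{Lem}\label{bump}
There is a constant $\rho\in(0,\frac12)$ such that the number
\[
\lambda_*=L(\rho)\ \text{ in case {\bf (I)}},\qquad\lambda_*=L(\rho)+c_0K(\rho)\ \text{ in case {\bf (II)}}
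\]
satisfies $\lambda_*\le L(1)+c$ and $(\sL^*+\lambda_*)\eta\gtrsim W$ on $\R^d$.
\end{Lem}

\begin{proof}
The bound on $\lambda_*$ follows from \eqref{doubling} once $\rho$ is fixed. Let $\sL^*_\rho$ be the generator of $-X^\rho$. Then
\begin{equation}\label{split}
(\sL^*+L(\rho))\eta(z)=\sL_\rho^*\eta(z)+\int_{|w|\ge\rho}\eta(z-w)j(w)\,dw .
\end{equation}
Integration over $B(z-\frac52\hat z,\frac12)$ shows that, in both cases,
\begin{equation}\label{far}
\int_{|w|\ge1}\eta(z-w)j(w)\,dw\gtrsim W(z),\qquad|z|\ge4.
\end{equation}

\emph{Case} {\bf (I)}. Here \eqref{far} holds also for $|z|<4$, because $j\asymp1$ on $A(1,2)$. Moreover, $W\asymp1$ on $B_{11}$. The function $\sL^*_\rho\eta$ vanishes outside $B_{11}$. Since $|\nabla\eta|\lesssim\sqrt\eta$, Taylor's formula and Lemma \ref{basic}(i) give
\begin{gather*}
|\sL_\rho^*\eta(z)|\le c_1k(\rho)\big(\rho^2+\rho\sqrt{\eta(z)}\big),\\
\int_{A(\rho,2\rho)}\eta(z-w)j(w)\,dw\ge c_2k(\rho)\big(\eta(z)-c_3\rho^2\big).
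\end{gather*}
Now $c_1\rho\sqrt\eta\le c_2\eta+c_4\rho^2$. Hence \eqref{split} is at least $c_5W(z)-c_6\rho^2k(\rho)1_{B_{11}}(z)$. As $\rho^2k(\rho)\lesssim\rho^\varepsilon$, it suffices to take $\rho$ small.

\emph{Case} {\bf (II)}. We claim that the mean of $\eta(z+w)$ over the sphere $|w|=a\le1$ is at least $(1-c_7a^2)\eta(z)$. We may assume that $p=1-|z|^2/100>0$. With $q=-(2z\cdot w+a^2)/100$,
\[
\eta(z+w)=(p+q)_+^4\ge p^4+4p^3q+6p^2q_+^2 .
\]
The mean of $q$ is $-a^2/100$. If $|z|<5$, then $p\ge3/4$ and the claim follows. If $|z|\ge5$, the mean of $6q_+^2$ is at least $c_8a^2$, and the claim follows from $p^3/25\le c_8p^2+c_7p^4$.

Letting $a\to0$ we also get $\Delta\eta\gtrsim-\eta$. Consequently $\sL_\rho^*\eta\ge-c_9\rho^2K(\rho)\eta$. Choose $\rho$ with $c_9\rho^2\le c_0/2$. Then
\[
(\sL^*+\lambda_*)\eta(z)\ge\frac{c_0}2K(\rho)\eta(z)+\int_{|w|\ge\rho}\eta(z-w)j(w)\,dw.
\]
For $|z|<4$ the right side is $\gtrsim K(\rho)+\nu(A(\rho,1))\ge K(1)=1$. For $|z|\ge4$ use \eqref{far}.
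\end{proof}

\begin{Cor}\label{survival}
We have $\P(\tau_{10}>s)\ge e^{-\lambda_*s}$ for $s\ge0$. Moreover,
\[
\P(\tau_\sigma>s)\ge e^{-s(L(\sigma)+ck(\sigma))}
\]
for $\sigma\le10$ in case {\bf (I)} and for all $\sigma>0$ in case {\bf (II)}.
\end{Cor}

\begin{proof}
Lemma \ref{bump} applied to $-X$ gives $(\sL+\lambda_*)\eta\ge0$. So $e^{\lambda_*s}\eta(X_s)$, stopped at $\tau_{10}$, is a submartingale. Since $\eta\le\eta(0)=1$ and $\eta=0$ outside $B_{10}$, the first claim follows. For the second, apply the first at the scale $\sigma/10$ and use \eqref{doubling}.
\end{proof}

The next lemma splits an exit law in space-time into a part with bounded density and a part with small weighted mass. In case {\bf (II)} we smooth the exit law by additional stopping in an annulus, an idea taken from \cite{BKK}.

\begin{Lem}\label{stop}
For every $\theta>0$ there is $c_\theta$ with the following property. For each $\sigma\in(0,\rho]$ there are a stopping time $T\le\tau_{3\sigma}$ and an event $E$ such that $|X_T|\le4\sigma$ on $E$,
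\begin{equation}\label{creep}
\E[e^{\lambda_*T};E]\le\theta,
\end{equation}
and, whenever $|x|+4\sigma\le2$,
\begin{equation}\label{dens}
\P(T\in ds,\ x+X_T\in dz;\,E^c)\le c_\theta\,\sigma^{-d-2}e^{-\lambda_*s}W(z)\,ds\,dz .
\end{equation}
\end{Lem}

\begin{proof}
\emph{Case} {\bf (I)}. Let $a=\kappa\sigma$ with $\kappa\le1/2$. Put $Y=X^a$, $T=\tau^Y_\sigma\wedge\zeta_a$ and $E=\{\tau_\sigma^Y<\zeta_a\}$. We have $L(a)-\lambda_*\ge\nu(A(a,2a))\gtrsim k(a)$, while the function $h$ of $Y$ at $\sigma$ is at most $\kappa k(a)$. By \eqref{laplace},
\[
\E[e^{\lambda_*T};E]=\E\,e^{-(L(a)-\lambda_*)\tau^Y_\sigma}\lesssim\kappa .
\]
This gives \eqref{creep} for a small $\kappa=\kappa(\theta)$. The left side of \eqref{dens} has the density
\begin{equation}\label{jumpdens}
e^{-L(a)s}\,\E\big[(j1_{B_a^c})(z-x-Y_s);\,\tau^Y_\sigma>s\big],
\end{equation}
so \eqref{dens} follows from \eqref{jW}.

\emph{Case} {\bf (II)}. Since $K(\rho)\le K(\sigma)+\nu(A(\sigma,\rho))$, we have
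\begin{equation}\label{lam}
\lambda_*\le L(\sigma)+c_0K(\sigma).
\end{equation}
Let $Y=X^\sigma$ and $\tau=\tau^Y_{3\sigma}$. Let $\zeta'$ be the time at which $NK(\sigma)\int_0^t1_{\{|Y_s|\ge\sigma\}}ds$ exceeds an independent standard exponential variable. Put $T=\tau\wedge\zeta_\sigma\wedge\zeta'$ and $E=\{\tau<\zeta_\sigma\wedge\zeta'\}$.

The process $Y$ leaves $B_{3\sigma/2}$ at a point of $B_{5\sigma/2}$. On $\{\tau<\zeta'\}$ it must then move by $\sigma/2$ before a clock of rate $NK(\sigma)$ rings. Thus $\P(\tau<\zeta')\lesssim1/N$ by \eqref{laplace}. By \eqref{lam}, \eqref{c0} and the Cauchy--Schwarz inequality,
\[
\E[e^{\lambda_*T};E]\le\E[e^{c_0K(\sigma)\tau};\tau<\zeta']\lesssim N^{-1/2}.
\]
We fix $N=N(\theta)$ so that \eqref{creep} holds.

Note that $e^{-L(\sigma)s}\P(\tau>s)\le2e^{-\lambda_*s}$. Hence the contribution of $\{T=\zeta_\sigma\}$ to \eqref{dens} is estimated as in \eqref{jumpdens}. The measure $\P(Y_s\in\cdot\,;\tau>s)$ is unimodal, so its density on $B_\sigma^c$ is at most $\P(\tau>s)/|B_\sigma|$. Therefore the contribution of $\{T=\zeta'\}$ is supported in $\{|z|\le2\}$ and has density at most
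\[
NK(\sigma)e^{-L(\sigma)s}\,\P(\tau>s)/|B_\sigma|\lesssim N\sigma^{-d-2}e^{-\lambda_*s}.\qedhere
\]
\end{proof}

\section{Harnack inequality}\label{s4}

We keep the assumptions and the normalization of Section \ref{s3}. For $u$ caloric in $B_{32}$ let
\[
I(t)=\int u(t,z)\eta(z)\,dz,\qquad F(t)=\int u(t,z)W(z)\,dz .
\]
Call a function \emph{simple} if it is bounded, caloric in $B_{12}$, and zero for all sufficiently negative $t$. The function $u$ is the increasing limit of the simple functions
\[
\E_x\big[(u\wedge n)(t-\tau_{12},X_{\tau_{12}});\,\tau_{12}<t+n\big].
\]
So it suffices to prove Propositions \ref{upper} and \ref{lower} for simple functions.

\begin{Lem}\label{ode}
If $u$ is simple, then for all $\alpha,t\in\R$
\[
I(t)=\int_0^\infty e^{-\alpha s}\int u(t-s,z)\,(\sL^*+\alpha)\eta(z)\,dz\,ds.
\]
\end{Lem}

\begin{proof}
The function $v(t,y)=\int u(t,z)\eta(z-y)\,dz$ is a mixture of translates of $u$, so it is caloric in $B_2$. It has three bounded derivatives in $y$. The mean value property at $\tau_1\wedge\varepsilon$ and \eqref{pruitt} give
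\[
v(t+\varepsilon,0)=\E v(t,X_\varepsilon)+O(\varepsilon)=v(t,0)+O(\varepsilon)
\]
uniformly in $t$. Hence $I=v(\cdot,0)$ is Lipschitz continuous. If $v$ is mollified in $t$, the same mean value property and Dynkin's formula show, as $\varepsilon\to0$, that $\partial_tv=\sL v$ at $y=0$. Thus $I'(t)=\int u(t,z)\sL^*\eta(z)\,dz$ for almost every $t$. It remains to integrate $(e^{\alpha t}I(t))'$.
\end{proof}

\begin{Prop}\label{upper}
For $t\in\R$, $s\ge0$ and $|x|\le1$,
\[
I(t-s)\le e^{\lambda_*s}I(t)\qquad\text{and}\qquad u(t,x)\lesssim I(t).
\]
\end{Prop}

\begin{proof}
By Lemmas \ref{bump} and \ref{ode}, $e^{\lambda_*t}I(t)$ is increasing and
\begin{equation}\label{IF}
\int_0^\infty e^{-\lambda_*s}F(t-s)\,ds\lesssim I(t).
\end{equation}
Let $\varepsilon>0$ and $I_\varepsilon=I+\varepsilon$. Since $\lambda_*\ge0$, also $I_\varepsilon(t-s)\le e^{\lambda_*s}I_\varepsilon(t)$. With $\delta(x)=2-|x|$, let
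\[
S=\sup_{t\in\R,\ |x|<2}\frac{\delta(x)^{d+2}\,u(t,x)}{I_\varepsilon(t)}<\infty .
\]
For $|x|<2$ apply Lemma \ref{stop} with $\sigma=\rho\delta(x)/8$ and $\theta=2^{-d-3}$. We have $u(t,x)=\E u(t-T,x+X_T)$. On $E$ we have $\delta(x+X_T)\ge\delta(x)/2$, and so
\[
u(t-T,x+X_T)\le2^{d+2}S\,\delta(x)^{-d-2}e^{\lambda_*T}I_\varepsilon(t).
\]
By \eqref{creep}, \eqref{dens} and \eqref{IF},
\[
u(t,x)\le\big(\tfrac12S+c_1\big)\,\delta(x)^{-d-2}I_\varepsilon(t).
\]
Hence $S\le2c_1$, and we let $\varepsilon\to0$.
\end{proof}

\begin{Prop}\label{lower}
Assume {\bf (I)}, or {\bf (II)} and \J{1}. Then $I(t)\lesssim u(t,0)$ for all $t$.
\end{Prop}

\begin{proof}
By Lemma \ref{basic}, $j\asymp1$ on each fixed annulus $A(a,b)$, $0<a<b<\infty$, and $W(z)\asymp j(z-y)$ for $|z|\ge12$, $|y|\le10$. In particular $I\lesssim F$, and \eqref{split} with $1$ in place of $\rho$ gives
\begin{equation}\label{above}
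|(\sL^*+L(1))\eta|+\eta\lesssim W .
\end{equation}
By Proposition \ref{upper}, $u(t,\cdot)\lesssim F(t)$ on $B_1$. So there is a constant $\sigma\in(0,\frac12)$ such that
\[
\int_{|z|\ge2\sigma}u(t,z)W(z)\,dz\ge\tfrac12F(t)\qquad\text{for all }t.
\]
For $|y|<\sigma$ and $|z|\ge2\sigma$ we have $j(z-y)\gtrsim W(z)$. By Corollary \ref{survival} and \eqref{doubling}, $\P(\tau_\sigma>s)\ge e^{-\alpha s}$ with $\alpha=L(1)+c_1$. Now \eqref{mv} and \eqref{iw} yield
\[
u(t,0)\gtrsim\int_0^\infty\P(\tau_\sigma>s)F(t-s)\,ds\ge\int_0^\infty e^{-\alpha s}F(t-s)\,ds .
\]
By \eqref{above}, $(\sL^*+\alpha)\eta\lesssim W$. So the last integral is $\gtrsim I(t)$ by Lemma \ref{ode}.
\end{proof}

\begin{Prop}\label{lowerlag}
Assume {\bf (II)}. For every $a>0$ there is $c=c(d,a)$ such that
\[
I(t)\le c\,e^{s(L(1)+c)}\,u(t+s,0),\qquad t\in\R,\ s\ge a.
\]
\end{Prop}

\begin{proof}
Since $\P(X_s\in\cdot\,;\tau_{31}>s)$ is unimodal,
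\[
u(t+s,0)\ge\E[u(t,X_s);\tau_{31}>s]\ge\frac{\P(|X_s|\ge10,\ \tau_{31}>s)}{|B_{31}|}\,I(t).
\]
Let $Y=X^1$. This process leaves $B_{20}$ at a point of $B_{21}$. By the strong Markov property,
\[
\P(|X_s|\ge10,\ \tau_{31}>s)\ge e^{-sL(1)}\,\P(\tau^Y_{20}\le a)\,\P(\tau^Y_{10}>s).
\]
The last factor is at least $e^{-cs}$, by Corollary \ref{survival} applied to $Y$.

To bound the middle factor, let $Z=e^{\xi\cdot Y_a}$. Since $K(1)=1$, we have $\E Z\ge e^{a|\xi|^2/(2d)}$. Fix $\xi=\xi(d,a)$ such that the right side is at least $2e^{20|\xi|}$. Then $\E Z^2\le c(d,a)$, and the Paley--Zygmund inequality gives
\[
\P(\tau^Y_{20}\le a)\ge\P(Z\ge\tfrac12\E Z)\ge1/c(d,a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Hs} under \textup{(c)}, and of Theorem \ref{lag}\textup{(i)}]
Let $u$ be caloric in $B_r$ and $x,y\in B_{r/2}$. Divide the segment from $x$ to $y$ into $64$ equal parts by points $x_0=x,\dots,x_{64}=y$. Put $t_i=t+is/64$ and $r'=r/64$. Then $u$ is caloric in each ball $B(x_i,32r')$.

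We apply Proposition \ref{upper}, followed by Proposition \ref{lower} or \ref{lowerlag}, at the scale $r'$ and with center $x_{i+1}$. In the unimodal case the hypotheses pass from $r$ to $r'$ by Lemma \ref{basic}(ii) and \eqref{uni}. We obtain
\[
u(t_i,x_i)\le c_1\exp\big(\tfrac s{64}(L(r')+c_1k(r'))\big)\,u(t_{i+1},x_{i+1}).
\]
By \eqref{doubling}, $L(r')+c_1k(r')\le L(r)+c_2k(r)$. Combining the $64$ inequalities gives \eqref{Hs}.
\end{proof}

\begin{Rem}\label{ancient}
Definition \eqref{mv} hides no growth condition at $t=-\infty$. Suppose that $u\ge0$ is continuous on $\R\times D$ and satisfies \eqref{mv} only with $\tau_U\wedge s$, $s>0$, in place of $\tau_U$. Then the inequalities just proved remain valid for $u$.

Indeed, normalize as above with $B_{32}\subset D$. By Corollary \ref{survival},
\[
\int_{B_{11}}u(t,z)\,dz\ge\E\Big[\int_{B_{11}}u(t-s,z+X_s)\,dz;\,\tau_{10}>s\Big]\ge e^{-\lambda_*s}\int_{B_1}u(t-s,z)\,dz.
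\]
So the average $u_\varepsilon$ of $u$ over spatial balls of radius $\varepsilon<1/2$ satisfies $u_\varepsilon(t-s,\cdot)=O(e^{\lambda_*s})$ on $B_{1/2}$ as $s\to\infty$. On the other hand $e^{\lambda_*s}\P(\tau_{\rho/4}>s)\to0$. In case {\bf (I)} this holds because $L(\rho/2)>\lambda_*$, and in case {\bf (II)} by \eqref{c0}. Hence $u_\varepsilon$ is caloric in $B_{\rho/8}$. Now use a chain of such balls and let $\varepsilon\to0$.
\end{Rem}

\section{Necessity of the conditions}\label{s5}

Let $\Psi_r(\xi)=\log\E e^{\xi\cdot X^r_1}$. We test the Harnack inequality on truncated exponentials.

\begin{Lem}\label{esscher}
Let $r>0$, $\Lambda\ge1$, $|\theta|=1$, $\xi=\Lambda\theta/r$ and $\lambda=\Psi_{6r}(\xi)-L(6r)$. Suppose that $v(0)\le\frac12e^{\Lambda/4}v(-r\theta/4)$ for every $v$ which is $\lambda$-harmonic in $B_r$. Then
\[
k(r)\le c(d)\,e^{2\Lambda}\int_{A(4r,6r)}e^{\xi\cdot z}\,\nu(dz).
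\]
\end{Lem}

\begin{proof}
We may assume that $k(r)>0$. Let $Y=X^{6r}$, and let $\widetilde\P_x$ be the Esscher transform given by the martingale $e^{\xi\cdot(Y_t-x)-t\Psi_{6r}(\xi)}$ (see \cite[Section 33]{S}). Under $\widetilde\P_x$, $Y$ is a L\'evy process with the same matrix $Q$ and with
\[
\widetilde\nu(dz)=e^{\xi\cdot z}1_{B_{6r}}(z)\nu(dz),\qquad\widetilde b_r=b_r+2Q\xi+\int_{B_r}z(1-e^{-\xi\cdot z})\,\widetilde\nu(dz).
\]
Thus $K(r)\le e^\Lambda\widetilde K(r)$ and $|b_r-\widetilde b_r|/r\le2\Lambda e^\Lambda\widetilde K(r)$, so $k(r)\le3e^{2\Lambda}\widetilde k(r)$. By \eqref{pruitt}, $\tau=\tau^Y_r$ satisfies $\widetilde\E\tau\le c(d)e^{2\Lambda}/k(r)$.

Consider
\[
v(x)=\E_x\big[e^{-\lambda\tau_r+\xi\cdot X_{\tau_r}};\,|X_{\tau_r}|<5r\big].
\]
On the event in question $\tau_r<\zeta_{6r}$. Therefore
\[
v(x)=\E_x\big[e^{-\Psi_{6r}(\xi)\tau+\xi\cdot Y_\tau};\,|Y_\tau|<5r\big]=e^{\xi\cdot x}\,\widetilde\P_x(|Y_\tau|<5r).
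\]
So $v$ is finite and $\lambda$-harmonic in $B_r$, and $v(-r\theta/4)\le e^{-\Lambda/4}$. The assumption gives $v(0)\le1/2$, that is,
\[
\tfrac12\le\widetilde\P(|Y_\tau|\ge5r)\le\widetilde\nu(A(4r,6r))\,\widetilde\E\tau.\qedhere
\]
\end{proof}

We can now complete the proofs of the first three results.

\begin{proof}[Proof of Theorem \ref{main}]
We have shown that (c) implies \eqref{Hs}, hence (a). Clearly (a) implies (b). Assume (b).

Let $r<R$, and let $f\ge0$ be continuous with compact support outside $\overline{B_r}$. By \eqref{iw}, for $x\in B_r$,
\[
\lambda\,\E_x\big[e^{-\lambda\tau_r}f(X_{\tau_r})\big]\longrightarrow\int f(x+w)\,\nu(dw)\qquad\text{as }\lambda\to\infty .
\]
The function on the left is $\lambda$-harmonic in $B_r$. Hence
\begin{equation}\label{transl}
\nu(E)\le c\,\nu(E-y)\qquad\text{for Borel }E\subset\overline{B_r}^{\,c}\text{ and }|y|<r/2 .
\end{equation}
Averaging over $y$ shows that $\nu$ is absolutely continuous. We take the version $j(z)=\limsup_{\varepsilon\to0}\nu(B(z,\varepsilon))/|B_\varepsilon|$ of its density. Then \eqref{transl}, for the radius $r/2$, gives $j(z)\le c\,j(z')$ whenever $|z|>r/2$ and $|z-z'|<r/4$. Five such steps prove \eqref{J1}.

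Fix $|\theta|=1$, and let $\Omega$ be the component of $\R^d\setminus\{0\}$ which contains $\theta$. By \eqref{J1} for $r$ and $r/2$,
\[
\nu(A(4r,6r)\cap\Omega)\lesssim r^dj(r\theta),\qquad\nu(A(4r,6r))\lesssim\nu(A(r/2,r))\lesssim k(r).
\]
The set $A(4r,6r)\setminus\Omega$ is empty if $d\ge2$, and $\theta\cdot z\le-4r$ on it if $d=1$. For every $\Lambda\ge1$ with $e^{\Lambda/4}\ge2c$, Lemma \ref{esscher} now gives
\[
k(r)\le c_1e^{8\Lambda}r^dj(r\theta)+c_1e^{-2\Lambda}k(r),
\]
where $c_1$ does not depend on $\Lambda$. Taking $\Lambda$ large proves \eqref{J2}.
\end{proof}

Corollary \ref{sbm} follows from Theorem \ref{main} and Proposition \ref{A3}.

\begin{proof}[Proof of Theorem \ref{lag}\textup{(ii)}]
The condition is sufficient by part (i). Indeed, if $K(r)>\delta L(r)$, then $1/h(r)\ge a/K(r)$ with $a=\delta/(1+\delta)$, and otherwise \J{r} holds. In both cases the exponential in \eqref{Hs} is bounded for $s\le2/h(r)$.

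Conversely, assume \eqref{PH}. Let $r<R$ satisfy $K(r)\le\delta L(r)$, where $\delta$ is small. The constants below do not depend on $\delta$. Fix $\Lambda\ge1$ with $e^{\Lambda/4}\ge2ec$. By symmetry and \eqref{uni}, the number $\lambda$ in Lemma \ref{esscher} satisfies
\[
\lambda\le\Psi_{6r}(\xi)\lesssim K(r)\le\delta h(r).
\]
So $\lambda\le h(r)$ for small $\delta$, and \eqref{PH} applied to $e^{\lambda t}v(x)$ with $s=1/h(r)$ verifies the hypothesis of that lemma. We get
\begin{equation}\label{K4}
K(r)\lesssim r^dj(4r),
\end{equation}
which implies \eqref{J2}.

To prove \eqref{J1} we compare an exit probability at two opposite points, as in \cite{MM}. Let $a\ge1.8r$, $|z|=a+0.2r$, $x_\pm=\pm0.4r\hat z$ and
\[
v(x)=\frac{h(r)}{|B_{0.1r}|}\,\P_x\big(X_{\tau_r}\in B(z,0.1r)\big).
\]
By \eqref{iw} and \eqref{pruitt}, $v\lesssim j(a-0.9r)$ on $B_r$. Counting in \eqref{iw} only the time before the exit from $B(x_+,0.1r)$, we get $v(x_+)\gtrsim j(a)$. The strong Markov property at the exit from $B(x_-,0.1r)$ gives
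\[
v(x_-)\lesssim j(a+0.4r)+\P(\tau_{0.1r}<\zeta_{3r})\,j(a-0.9r).
\]
For small $\delta$ we have $L(3r)\ge L(r)-9K(3r)\ge L(r)/2$. By \eqref{laplace}, the last probability is then $\lesssim K(3r)/L(3r)\lesssim\delta$. Since $v$ is harmonic, $v(x_+)\le c\,v(x_-)$. With $\ell=0.4r$ we obtain
\begin{equation}\label{rec}
j(a)\le c_1j(a+\ell)+c_1\delta\,j(a-3\ell),\qquad a\ge1.8r .
\end{equation}

By \eqref{uni} and \eqref{K4}, there is a constant $M\ge2c_1$ such that $j(a)\le Mj(a+\ell)$ for $0.6r\le a\le2r$. Suppose that this inequality holds at $a-3\ell$, $a-2\ell$ and $a-\ell$. Then $j(a-3\ell)\le M^3j(a)$. If $c_1\delta M^3\le1/2$, then \eqref{rec} shows that it holds at $a$. By induction it holds for all $a\ge0.6r$, and \eqref{J1} follows.
\end{proof}

\begin{Rem}
The time lag in Theorem \ref{lag}(i) cannot be shortened in general. If \eqref{Hs} holds for some $s$ with $sK(r)$ small enough in terms of $c$ and $d$, then Lemma \ref{esscher} applies as above and gives \eqref{K4}.
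\end{Rem}

\section{Solutions with initial data}\label{s6}

\begin{proof}[Proof of Theorem \ref{initial}]
Normalize so that $r=K(1)=1$. Then $t\le T$, $j(1)\asymp j(2)\asymp1$ and $L(1)-L(2)\lesssim1$. Let $Y=X^1$ and
\[
m=(2\pi)^{-d}\int e^{-t\psi_1(\xi)}\,d\xi .
\]
The characteristic function of $Y_t$ is positive. So $m$ is the supremum of the density of $Y_t$, and $m=\infty$ if there is no bounded density. Corollary \ref{survival} gives $m\gtrsim\P(\tau_1^Y>t)\gtrsim1$. We have to show that $H=H(1,t)\asymp m/t$. The last statement of the theorem then follows from Proposition \ref{psi}.

\emph{Upper bound.} Let $u$ be as in the definition of $H$ and let $x,y\in B_{1/2}$. Put $\tau=\tau_{3/4}$ and $f=u(0,\cdot)1_{B_{3/4}}$. Then $u(t,x)=u_1(t,x)+u_2(t,x)$, where
\[
u_1(t,x)=\E_x[u(t-\tau,X_\tau);\tau\le t],\qquad u_2(t,x)=\E_x[f(X_t);\tau>t].
\]
Extended by zero to negative times, $u_1$ is caloric in $B_{3/4}$. Theorem \ref{lag}(i), Lemma \ref{basic}(ii) and a chain of balls give $u_1(t,x)\lesssim u_1(t,y)\le u(t,y)$. Since $X^2_t$ is the sum of $Y_t$ and an independent variable,
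\[
u_2(t,x)\le e^{-tL(2)}\,\E_xf(X^2_t)\lesssim m\,e^{-tL(1)}\int f .
\]

For a matching lower bound we use a decomposition of the type used in \cite{M}. Write $X=X'+X''$, where $X''$ is compound Poisson with L\'evy density $j\wedge j(2)$ and $X'$ is independent of it. The jump rate of $X''$ is at most $L(1)+c$. The process $X'$ is unimodal or constant, so it stays in $B_{1/16}$ up to time $t$ with probability $\gtrsim1$, by Corollary \ref{survival}. If this happens, if $X''$ jumps exactly once, and if $y+X_t\in B_{3/4}$, then $y+X$ stays in $B_{7/8}$ and the jump is shorter than $2$. Hence
\[
u(t,y)\ge\E_y[f(X_t);\tau_{7/8}>t]\gtrsim t\,e^{-tL(1)}\int f .
\]
It follows that $H\lesssim1+m/t\lesssim m/t$.

\emph{Lower bound.} By unimodality and \eqref{pruitt}, for $i=1,2$ and $s\le t$ the density of $X^i_s$ on $B_{1/4}^c$ is at most
\begin{equation}\label{off}
\P(|X_s^i|\ge\tfrac18)\big/\,|A(\tfrac18,\tfrac14)|\lesssim t .
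\end{equation}
Let $f=1_{B_\varepsilon}/|B_\varepsilon|$ with $\varepsilon<1/12$, and $u(s,x)=\E_x[f(X_s);\tau_1>s]$. For $|y|=1/3$, \eqref{off} gives $u(t,y)\lesssim te^{-tL(1)}$. By the strong Markov property and \eqref{off},
\[
u(t,0)\ge e^{-tL(1)}\,\E[f(Y_t);\tau_1^Y>t]\ge e^{-tL(1)}\big(\E f(Y_t)-ct\big).
\]
By unimodality, $\E f(Y_t)\to m$ as $\varepsilon\to0$. Thus $m\lesssim t(H+1)\le2tH$.
\end{proof}

It remains to check the examples. In Example 1 we have $K(r)\asymp r^dj(r)\asymp1$ for $r<1$ (see \cite{SSV}). For $t$ in a bounded interval,
\[
e^{-t(\phi(|\xi|^2+r^{-2})-\phi(r^{-2}))}\asymp(1+r|\xi|)^{-\beta t},\qquad\text{so}\qquad H(r,t)\asymp\frac1t\int_{\R^d}\frac{d\xi}{(1+|\xi|)^{\beta t}} .
\]
Since $H(r,t)\ge1$ is decreasing in $t$, this proves \eqref{geo}. In Example 2 we have $\phi(\lambda)=o(\log\lambda)$ as $\lambda\to\infty$, so the integral in Theorem \ref{initial} diverges for every $t$.

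\begin{thebibliography}{CKW}

\bibitem[BKK]{BKK} K. Bogdan, T. Kumagai and M. Kwa\'snicki, \emph{Boundary Harnack inequality for Markov processes with jumps}, Trans. Amer. Math. Soc. \textbf{367} (2015), 477--517.

\bibitem[BS]{BS} K. Bogdan and P. Sztonyk, \emph{Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian}, Studia Math. \textbf{181} (2007), 101--123.

\bibitem[BSV]{BSV} M. Bonforte, Y. Sire and J. L. V\'azquez, \emph{Optimal existence and uniqueness theory for the fractional heat equation}, Nonlinear Anal. \textbf{153} (2017), 142--168.

\bibitem[CKS]{CKS} Z.-Q. Chen, P. Kim and R. Song, \emph{Heat kernel estimates for the Dirichlet fractional Laplacian}, J. Eur. Math. Soc. \textbf{12} (2010), 1307--1329.

\bibitem[CKW]{CKW} Z.-Q. Chen, T. Kumagai and J. Wang, \emph{Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms}, J. Eur. Math. Soc. \textbf{22} (2020), 3747--3803.

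\bibitem[CKK]{CKK} S. Cho, J. Kang and P. Kim, \emph{Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps}, J. London Math. Soc. \textbf{104} (2021), 823--864.

\bibitem[G]{G} T. Grzywny, \emph{On Harnack inequality and H\"older regularity for isotropic unimodal L\'evy processes}, Potential Anal. \textbf{41} (2014), 1--29.

\bibitem[GK]{GK} T. Grzywny and M. Kwa\'snicki, \emph{Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes}, Stochastic Process. Appl. \textbf{128} (2018), 1--38.

\bibitem[IW]{IW} N. Ikeda and S. Watanabe, \emph{On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes}, J. Math. Kyoto Univ. \textbf{2} (1962), 79--95.

\bibitem[KM]{KM} P. Kim and A. Mimica, \emph{Harnack inequalities for subordinate Brownian motions}, Electron. J. Probab. \textbf{17} (2012), 1--23; arXiv:1202.0706.

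\bibitem[KS]{KS} F. K\"uhn and R. L. Schilling, \emph{Maximal inequalities and some applications}, arXiv:2204.04690.

\bibitem[LW]{LW} N. Liao and M. Weidner, \emph{Time-insensitive nonlocal parabolic Harnack estimates}, Proc. London Math. Soc. (2025).

\bibitem[M]{M} J. Malmquist, \emph{Towards a characterization of elliptic Harnack inequality for jump processes}, arXiv:2511.08956.

\bibitem[MM]{MM} J. Malmquist and M. Murugan, \emph{Counterexamples to elliptic Harnack inequality for isotropic unimodal L\'evy processes}, arXiv:2209.09778.

\bibitem[P]{P} W. E. Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem[S]{S} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.

\bibitem[SSV]{SSV} H. \v Siki\'c, R. Song and Z. Vondra\v cek, \emph{Potential theory of geometric stable processes}, Probab. Theory Related Fields \textbf{135} (2006), 547--575.

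\bibitem[W]{W} T. Watanabe, \emph{The isoperimetric inequality for isotropic unimodal L\'evy processes}, Z. Wahrsch. Verw. Gebiete \textbf{63} (1983), 487--499.

\end{thebibliography}

\end{document}
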